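\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\OO}{{\mathcal O}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mon}{\operatorname{\mathsf{Mon}}}
\newcommand{\MBM}{\mathsf{MBM}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
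\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:\ }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Arithmetic groups of automorphisms\\[2mm] of hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
We show that a group of isometries of the Picard lattice of a projective hyperk\"ahler manifold is induced by automorphisms, after an isogeny and up to finite index, provided that its limit set is not too large. It follows that a hyperk\"ahler manifold $M$ has a projective deformation with a hyperbolic symplectic automorphism if and only if $b_2(M)\geq 4$. We determine, up to powers, all dynamical degrees which occur on projective deformations of $M$. We also construct a deformation of Picard rank $[b_2/2]$ with arithmetic automorphism group. This bound is sharp, and we find the largest possible rank in every known deformation class.
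\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Isometries and automorphisms}

Up to finite groups, the automorphisms of a projective K3 surface are the isometries of its Picard lattice which preserve a chamber cut out by the $(-2)$-classes. The same is true for any projective hyperk\"ahler manifold, with the MBM classes in place of the $(-2)$-classes (Section \ref{prelim}). Thus one can look for automorphisms in a deformation class without knowing any of its members explicitly.

In this way Amerik and Verbitsky \cite{AV2} proved that a hyperk\"ahler manifold with $b_2\geq 5$ has a projective deformation of Picard rank 2 with a hyperbolic symplectic automorphism. They also found a deformation of Picard rank $[b_2/2]-2$ with no MBM classes. Its automorphism group is arithmetic, and contains parabolic elements when $b_2\geq 14$. Later they obtained a parabolic automorphism for $b_2\geq 5$, without the arithmeticity (\cite{AV4}, Theorem 2.14). Other constructions in Picard rank 2 are given in \cite{KV} for $b_2\geq 5$ and in \cite{ASV} for $b_2\geq 6$.

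Here we prescribe the group in advance. Let $X$ be a projective hyperk\"ahler manifold, $O^+(\Pic X)$ the group of isometries of its Picard lattice preserving the positive cone, and $G\subset O^+(\Pic X)$ an infinite subgroup. The {\bf limit set} of $G$ consists of the accumulation points of the $G$-orbit of a positive line; these are isotropic lines in $\Pic X\otimes\R$. Let $k(G)$ be the dimension of their span, and $d(G)$ the dimension of the smallest rational subspace containing them. Two hyperk\"ahler manifolds are {\bf isogenous} if there is a Hodge isometry between their rational second cohomology groups.

\begin{theorem}\label{main}
Put $k=k(G)$ and $d=d(G)$. Assume that
\[ k+d\leq b_2(X)+1, \]
and that the inequality is strict if $k=d$ is even. Then there is a deformation $X'$ of $X$, isogenous to $X$, on which a finite index subgroup of $G$ acts by symplectic automorphisms, inducing the given action on $\Pic X'\otimes\Q\cong\Pic X\otimes\Q$.
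\end{theorem}

\pf Subsection \ref{mainproof}. \epf

Since $d\leq b_2-2$, the assumption is automatic when $k\leq 3$, in particular for every cyclic group. Neither of its two parts can be relaxed in general (Remark \ref{sharp}).

\subsection{Hyperbolic automorphisms and arithmetic groups}

The {\bf dynamical degree} of an automorphism is its spectral radius on $H^2$. The automorphism is {\bf hyperbolic} if this number exceeds 1. Our first application gives the exact range of $b_2$ in the theorem of \cite{AV2}.

\begin{theorem}\label{hyp}
Let $M$ be a hyperk\"ahler manifold. If $b_2(M)\geq 4$, then for each even $d$ with $2\leq d\leq b_2(M)-2$ it has a projective deformation of Picard rank $d$ with a hyperbolic symplectic automorphism. If $b_2(M)=3$, all its deformations have finite automorphism group.
\end{theorem}

\pf Subsection \ref{appl}. \epf

We can also say which dynamical degrees occur. A {\bf Salem number} is an algebraic integer $\lambda>1$ conjugate to $\lambda^{-1}$, whose other conjugates, if any, lie on the unit circle. Call a prime $p$ {\bf split for $\lambda$} if all primes of $\Q(\lambda+\lambda^{-1})$ above $p$ split in $\Q(\lambda)$.

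\begin{theorem}\label{salem}
Let $M$ be a hyperk\"ahler manifold and $\lambda$ a Salem number of degree $d$. Some positive power of $\lambda$ is the dynamical degree of an automorphism of a projective deformation of $M$ if and only if
\begin{description}
\item[(i)] $d\leq b_2(M)-2$, and
\item[(ii)] $H^2(M,\Q_p)$ has a totally isotropic subspace of dimension $d/2$ for every prime $p$ which is split for $\lambda$.
\end{description}
In this case one can choose the automorphism symplectic and the deformation of Picard rank $d$.
\end{theorem}

\pf Subsection \ref{appl}. \epf

Condition (ii) always holds when $d\leq b_2-3$, and it follows from (i) in all known deformation classes. For K3 surfaces, Theorem \ref{salem} is due to Brandhorst \cite{Br}. For non-projective manifolds of the known types, see \cite{BMS}.

We turn to larger groups. Let $F\subset\R$ be a totally real number field. A quadratic form $\phi$ of rank $k\geq 2$ over $F$ is {\bf admissible} if it has signature $(1,k-1)$ and is negative definite under all other embeddings of $F$. For $k\geq 3$ the group $O(\phi,\OO_F)$ of its integral isometries acts on the hyperbolic space of dimension $k-1$ with finite covolume, and cocompactly if $F\neq\Q$.

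\begin{theorem}\label{arith}
Let $M$ be a hyperk\"ahler manifold, and $\phi$ an admissible form of rank $k\geq 3$ over a field $F$ of degree $e$. Assume that $k(e+1)\leq b_2(M)+1$, with strict inequality if $e=1$ and $k$ is even. Then a finite index subgroup of $O(\phi,\OO_F)$ acts faithfully, by symplectic automorphisms, on a projective deformation of $M$ of Picard rank $ke$.
\end{theorem}

\pf Subsection \ref{appl}. \epf

For $e=1$ the subgroup we construct has finite index in the whole automorphism group. Taking $\phi=xy-z^2$, we see that every $M$ with $b_2\geq 5$ has a deformation whose automorphism group is commensurable with $PSL_2(\Z)$ and contains both parabolic and hyperbolic elements.

Following \cite{KV}, call the K\"ahler cone {\bf round} if it equals the positive cone. For a projective $X$ of Picard rank at least 3, this means that the image of $\Aut(X)$ in $O(\Pic X)$ has finite index (Claim \ref{roundclaim}). Let $r(M)$ be the largest Picard rank of a projective deformation of $M$ with round K\"ahler cone.

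\begin{theorem}\label{round}
For any hyperk\"ahler manifold, $r(M)\geq[b_2/2]$; moreover, $r(M)\geq (b_2+1)/2$ if $b_2\equiv 1\pmod 4$. In the known deformation classes ($n\geq 2$), the values are as follows.
\begin{center}
\begin{tabular}{l|c|c}
deformation class & $b_2$ & $r(M)$\\ \hline
K3 & 22 & 11\\
$\mathrm{K3}^{[n]}$, $n-1$ a square & 23 & 11\\
$\mathrm{K3}^{[n]}$, $n-1$ not a square & 23 & 12\\
$\mathrm{Kum}_n$ & 7 & 5\\
OG6 & 8 & 4\\
OG10 & 24 & 12
\end{tabular}
\end{center}
\end{theorem}

\pf Section \ref{roundsec}. The first row is classical, see \cite{Ko}. \epf

The proof of Theorem \ref{main} goes as follows. When $k\geq 2$, the rational span of the limit set carries an admissible form $\phi$. On those of its MBM classes which obstruct $G$, this form takes finitely many values, all totally negative. We modify the integral structure at a single prime so that none of these values is represented any longer. The prime is chosen so that its Frobenius element is complex conjugation, which turns signs into quadratic residue symbols.

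The idea of removing obstructing roots by changing the lattice at a prime comes from the work of McMullen \cite{Mc} and Brandhorst \cite{Br} on a single automorphism of a K3 surface. Quadratic non-residues are used to avoid MBM classes in binary lattices in \cite{ASV}. The case $k=1$ follows the idea of \cite{AV4}.

\begin{remark}
We do not control the index in Theorem \ref{main} or the power in Theorem \ref{salem}. We do not know whether the inequality of Theorem \ref{arith} is sharp when $e\geq 2$ and $k\geq 4$. For K3 surfaces this concerns six pairs $(k,e)$, namely $(8,2)$, $(9,2)$, $(10,2)$, $(6,3)$, $(5,4)$ and $(4,5)$. Finally, no manifolds with $b_2\leq 6$ are known, and we make no claim about their existence.
\end{remark}

\section{Hyperk\"ahler manifolds: preliminaries}\label{prelim}

\subsection{Periods and monodromy}

\begin{definition}
In this paper, a {\bf hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $M$ with $H^{2,0}(M)$ spanned by a holomorphic symplectic form. The class $\sigma$ of this form, defined up to a scalar, is the {\bf period} of $M$. An automorphism is {\bf symplectic} if it fixes $\sigma$.
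\end{definition}

We write $b=b_2(M)$, $H=H^2(M,\Z)$ and $V=H\otimes\Q$. The Bogomolov--Beauville--Fujiki form $q$ is an integral symmetric bilinear form on $H$ of signature $(3,b-3)$, and $q(x)$ stands for $q(x,x)$. A {\bf deformation} of $M$ is a point $X$ in the connected component of the Teichm\"uller space which contains $M$; thus $H^2(X,\Z)=H$. The {\bf monodromy group} $\Mon\subset O(H)$ is the image of the group of mapping classes preserving this component. The {\bf positive cone} $\Pos(X)$ is the half of $\{x\in H^{1,1}(X,\R)\mid q(x)>0\}$ in which the K\"ahler classes lie.

\begin{theorem}\label{torelli}
(\cite{Hu}, \cite{Ve}, \cite{Ma})
\begin{description}
\item[(i)] Each $\sigma\in V_\C$ with $q(\sigma)=0$ and $q(\sigma,\bar\sigma)>0$ is the period of a deformation. A deformation is projective if and only if its Picard lattice $H\cap\sigma^\bot$ contains a positive vector.
\item[(ii)] $\Mon$ has finite index in $O(H)$.
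\item[(iii)] The map $\Aut(X)\to O(H)$ has finite kernel. Its image consists of the elements of $\Mon$ which preserve the Hodge structure and send some K\"ahler class to a K\"ahler class. \epf
\end{description}
\end{theorem}

By (i), any subspace of $V$ of signature $(1,j)$ equals $\Pic X\otimes\Q$ for some projective deformation $X$.

\subsection{MBM classes}

The {\bf MBM classes}, introduced in \cite{AV1}, form a $\Mon$-invariant set of negative classes in $H$. We always take them primitive, and denote this set by $\MBM$. Up to scaling they are the wall divisors of \cite{Mo}; see \cite{KLM}. We use them through the following result.

\begin{theorem}\label{mbm}\
\begin{description}
\item[(i)] (\cite{AV1}, Theorem 6.2; \cite{Ma}, Section 5) Remove from $\Pos(X)$ the hyperplanes $z^\bot$ for all $z\in\MBM\cap\Pic X$. The connected components of what remains are the K\"ahler cones of the deformations with the same period as $X$.
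\item[(ii)] (\cite{AV3}, Corollary 1.4) If $b\geq 5$, then $q$ is bounded on $\MBM$. \epf
\end{description}
\end{theorem}

For $b=4$ a partial bound will be enough. It comes from the algebraicity of the polarized period map.

\begin{lemma}\label{four}
Let $b=4$ and $h\in H$, $q(h)>0$. Then $q$ is bounded on $\MBM\cap h^\bot$.
\end{lemma}

\pf We may assume that $h$ is primitive, and is the ample generator of the Picard lattice of a deformation $X_0$. The periods orthogonal to $h$ form two discs; let $D$ be the one containing the period of $X_0$. Let $\Mon_h\subset\Mon$ be the stabilizer of $h$. The period map sends the component of the moduli space of polarized manifolds containing $(X_0,h)$ to $D/\Mon_h$, and is an open immersion of quasi-projective varieties (\cite{Ma}, Theorem 1.10; \cite{GHS}, Theorem 1.5). The target is a curve, so the image has finite complement. Hence, outside finitely many $\Mon_h$-orbits, each point of $D$ is the period of a deformation on which $h$ is ample.

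For $z\in\MBM\cap h^\bot$, the positive plane $\langle h,z\rangle^\bot$ defines a point of $D$, which determines $\pm z$. By Theorem \ref{mbm}(i), $h$ is not K\"ahler on any deformation with this period. Therefore these classes $z$ form finitely many $\Mon_h$-orbits. \epf

\subsection{Lifting groups of isometries}

The next lemma takes care of the finite kernel in Theorem \ref{torelli}(iii).

\begin{lemma}\label{linear}
Every finitely generated subgroup of $\Aut(X)$ has a torsion-free subgroup of finite index.
\end{lemma}

\pf By Selberg's lemma it is enough to find a faithful finite-dimensional representation of $\Aut(X)$. The action on $H^2$ has finite kernel, so it suffices to show that each $f\neq 1$ of finite order acts non-trivially on some $H^i(X,T_X^{\otimes j})$.

Let $\dim X=2n$, and let $L_j(f)$ be the alternating sum of the traces of $f$ on $H^*(X,T_X^{\otimes j})$. The holomorphic Lefschetz formula (\cite{AS}, Section 4) gives
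\[ L_j(f)=\sum_Y\int_Y(t_Y+\eta_Y)^j\mu_Y. \]
Here $Y$ runs over the components of the fixed locus, the class $\mu_Y$ does not depend on $j$, and $t_Y+\eta_Y$ is the equivariant Chern character of $T_X|_Y$. The number $t_Y$ is the trace of $df$ at a point of $Y$, and $\eta_Y^{2n+1}=0$. Since $df\neq 1$ has finite order, $t_Y\neq 2n$.

Choose a polynomial $\sum a_jx^j\in\C[x]$ congruent to $1$ modulo $(x-2n)^{2n+1}$ and divisible by each $(x-t_Y)^{2n+1}$. Then $\sum a_jL_j(f)=0$, whereas $\sum a_jL_j(1)=\chi(\OO_X)=n+1$ by Riemann--Roch. So $L_j(f)\neq L_j(1)$ for some $j$. \epf

\begin{proposition}\label{lift}
Let $X$ be a deformation with period $\sigma$, and $g\in O(V)$. Let $\Gamma\subset O(V)$ be a finitely generated group which fixes $\sigma$, preserves a lattice of full rank, and preserves a non-empty connected set $C\subset\Pos(X)$. Assume that no class in $g(\MBM)\cap\sigma^\bot$ is orthogonal to a point of $C$. Then a finite index subgroup of $\Gamma$ acts by symplectic automorphisms on a deformation $X'$ with period $g^{-1}\sigma$, with $\gamma$ acting on $V$ as $g^{-1}\gamma g$.
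\end{proposition}

\pf By Theorems \ref{torelli}(i) and \ref{mbm}(i), one of the sets $\pm g^{-1}C$ lies in the K\"ahler cone of a deformation $X'$ with period $g^{-1}\sigma$. The group $g^{-1}\Gamma g$ preserves this set, the period, and a lattice commensurable with $H$. Hence a subgroup of finite index lies in $\Mon$, and therefore in the image of $\Aut(X')$. Its preimage in $\Aut(X')$ is finitely generated. A torsion-free finite index subgroup of the preimage embeds into $O(H)$, and gives the action. \epf

\section{Limit sets, lattices and automorphisms}

\subsection{Limit sets and trace forms}

Let $\phi$ be an admissible form on an $F$-vector space $W$. Its {\bf trace form} is the rational quadratic form $q=\Tr_{F/\Q}\phi$. There is an orthogonal decomposition $W\otimes_\Q\R=\bigoplus_\tau W_\tau$ indexed by the embeddings $\tau:F\to\R$. The components of a non-zero $w\in W$ are all non-zero, and $q(w_\tau)=\tau(\phi(w))$. The summand $W_{\rm id}$ has signature $(1,k-1)$, and the others are negative definite. No non-zero $w\in W$ is orthogonal to $W_{\rm id}$, so $W_{\rm id}$ lies in no proper rational subspace.

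Now let $\Lambda$ be a lattice of signature $(1,j)$ and $G\subset O^+(\Lambda)$ an infinite group. Let $U\subset\Lambda_\R$ be the span of its limit set, and $W\subset\Lambda_\Q$ the smallest subspace with $U\subset W_\R$. We use two standard facts about discrete groups of hyperbolic isometries (see \cite{Ra}).

If $k(G)=1$, then $G$ contains a parabolic element, and so a unipotent element $\gamma\neq 1$. In this case $\Lambda$ has rank at least 3, and the line $U$ is rational, being the image of $(\gamma-1)^2$. Thus $G$ fixes a primitive isotropic vector of $\Lambda$.

If $k(G)\geq 2$, then the attracting lines of the hyperbolic elements of $G$ are dense in the limit set. In this case $W$ carries a trace form. This is a version of Vinberg's field of definition \cite{Vi}; we give a direct proof.

\begin{proposition}\label{field}
Let $k(G)\geq 2$. Then $W$ is a vector space over a totally real field $F\subset\R$, the action of $G$ is $F$-linear, $q|_W$ is the trace form of an admissible form $\phi$, and $U=W_{\rm id}$. In particular, $\phi$ has rank $k(G)$, and $d(G)=k(G)[F:\Q]$.
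\end{proposition}

\pf The space $U$ contains a positive vector, so $W_\R=U\oplus U'$ with $U'$ negative definite and orthogonal to $U$. By the minimality of $W$, an endomorphism of $W$ which vanishes on $U$ is zero.

Let $F$ be the space of self-adjoint endomorphisms of $W$ commuting with $G$. An element $a\in F$ preserves the attracting line of each hyperbolic element of $G$, because this line is an eigenspace. Two distinct isotropic lines are never orthogonal, so by self-adjointness $a$ has the same eigenvalue on all these lines. Thus $a$ is a real scalar on $U$. It follows that the elements of $F$ commute, that $F$ is an algebra, and that restriction to $U$ embeds it into $\R$. Hence $F$ is a number field. It is totally real, since self-adjoint operators on $U'$ have real eigenvalues.

We have $U\subset W_{\rm id}$. The orthogonal projector onto $U$ is self-adjoint and commutes with $G$. These are rational linear conditions, so the projector lies in $F\otimes\R$ and is a scalar on $W_{\rm id}$. Therefore $U=W_{\rm id}$. Finally, define $\phi$ by $\Tr(a\,\phi(x,y))=q(ax,y)$ for all $a\in F$. \epf

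\subsection{Changing the integral structure}

For a lattice $L$ we write $L_p=L\otimes\Z_p$. Determinants of quadratic spaces are taken modulo squares.

\begin{theorem}\label{twist}
Let $V=W\oplus B\oplus R$ be an orthogonal decomposition, where $q|_W$ is the trace form of an admissible form $\phi$ of rank $k\geq 2$ over $F$, and $\dim B=k-1$. If $F=\Q$, assume that $\det B>0$. Then for any $N>0$ there is $g\in SO(V)$, equal to the identity on $R$, such that $gH\cap W$ contains no vector $w$ with $\phi(w)$ totally negative and $q(w)\geq -N$.
\end{theorem}

\pstep Let $A$ be the set of totally negative values of $\phi$ on $H\cap W$ whose trace is at least $-N$. It is a bounded subset of a lattice in $F\otimes\R$, hence finite. Fix a representative
\[ u=(-1)^{k-1}\det\phi\cdot\det B\in F^*. \]
Under the identity embedding, $u$ has the sign of $\det B$. Under any other embedding it has the opposite sign. So in all cases there is an embedding $\tau$ with $\tau(u)>0$, and then $\tau(\alpha/u)<0$ for all $\alpha\in A$.

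Let $K\subset\C$ be a Galois number field containing $\tau(F)$ and all the numbers $\sqrt{\tau(\alpha/u)}$. Complex conjugation fixes $\tau(F)$ and changes the sign of each of these square roots. By Chebotarev's theorem, it is the Frobenius element of infinitely many primes of $K$. Restricting them to $F$, we get infinitely many primes $\mathfrak p$, lying over rational primes $p$, such that $F_{\mathfrak p}=\Q_p$ and
\begin{equation}\label{nonres}
\text{$\alpha/u$ is a non-square unit in $F_{\mathfrak p}$ for every $\alpha\in A$.}
\end{equation}
Take $p$ odd and so large that $u$ is a unit at $\mathfrak p$, that $(H\cap W)_p$ is an $\OO_F\otimes\Z_p$-module, and that
\[ H_p=(H\cap W)_p\oplus(H\cap B)_p\oplus(H\cap R)_p \]
with unimodular summands.

\step2 The lattice $(H\cap W)_p$ is an orthogonal sum over the primes of $F$ above $p$. Let $P$ be the summand corresponding to $\mathfrak p$. It is a unimodular $\Z_p$-lattice of rank $k$ and determinant $\det\phi$. For $w\in H\cap W$, the image of $\phi(w)$ in $F_{\mathfrak p}$ is the value of $q$ on the $P$-component of $w$.

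Put $Q=(H\cap B)_p$. Unimodular $\Z_p$-lattices are classified by rank and determinant. By the choice of $u$, there is therefore an orthogonal decomposition
\[ P=\Z_p\xi\oplus Q',\qquad q(\xi)=u, \]
and an isomorphism $x\mapsto x'$ from $Q$ to $Q'$ with $q(x')=-q(x)$. The lattice $Q'\oplus Q$ is the direct sum of the totally isotropic sublattices $D_\pm=\{x'\pm x\mid x\in Q\}$. Let $g_p$ be the isometry of $V\otimes\Q_p$ which acts as $p^{\pm2}$ on $D_\pm$ and as the identity on $(Q'\oplus Q)^\bot$.

A vector $p^2(x'+x)+p^{-2}(y'-y)$ has zero $B$-component only when $y=p^4x$, and then it equals $2p^2x'$. Hence the intersection of $g_pH_p$ with $W\otimes\Q_p$ is obtained from $(H\cap W)_p$ by replacing $P$ with $\Z_p\xi\oplus p^2Q'$.

\step3 The element $g_p$ is a square in the special orthogonal group of $(W\oplus B)\otimes\Q_p$, so it lifts to the spin group. The space $W\oplus B$ is indefinite of dimension at least 3. By strong approximation (\cite{OM}, 104:4), the rational points of its spin group are dense in the points over the finite adeles. So there is $g\in SO(W\oplus B)\subset SO(V)$ with $gH_p=g_pH_p$ and $gH_\ell=H_\ell$ for all $\ell\neq p$.

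By Step 2, any $w\in gH\cap W$ lies in $H\cap W$ and satisfies $\phi(w)\equiv ux^2\pmod{\mathfrak p}$ for some $x\in\Z_p$. By \eqref{nonres}, $\phi(w)\notin A$. \epf

The classes which do not lie in $W$ are removed by moving the period.

\begin{lemma}\label{move}
Let $T$ be a rational quadratic space of signature $(2,m)$, $Y\subset T$ a lattice, $\sigma\in T_\C$ a period, and $N>0$. Then there is $g\in SO(T)$ such that $q(y)<-N$ for all non-zero $y\in gY\cap\sigma^\bot$.
\end{lemma}

\pf For $m=0$ take $g=1$. Let $m>0$. The real vectors orthogonal to a period form a negative definite space. So the vectors $y$ with $q(y)\geq -N$ which are orthogonal to some period in a fixed compact neighbourhood of $\sigma$ form a bounded set. Only finitely many of them lie in $Y\setminus\{0\}$, and each is orthogonal to a closed nowhere dense set of periods. The group $SO(T)$ is dense in $SO(T_\R)$, which acts transitively on the periods. Hence $g^{-1}\sigma$ can be chosen in this neighbourhood and outside these sets. \epf

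\subsection{Realization of a group on an isogenous manifold}\label{mainproof}

\noindent{\bf Proof of Theorem \ref{main}.} Let $\Lambda=\Pic X$, and let $\sigma$ be the period of $X$. Extend the isometries of $\Lambda$ to $V$ by the identity on $\Lambda^\bot$. They fix $\sigma$ and preserve the lattice $\Lambda\oplus\Lambda^\bot$. We shall find $\Gamma\supset G$, $C$ and $g$ as in Proposition \ref{lift}; then $g$ is the required isogeny. Note that $b\geq 4$, since $G$ is infinite.

\step1 Let $k\geq 2$, and take $U$, $W$, $F$, $\phi$ from Proposition \ref{field}. Let $\Gamma$ consist of the elements of $O^+(\Lambda)$ which preserve $W$ and are $F$-linear on it. This group is arithmetic, hence finitely generated, and it preserves $C=U\cap\Pos(X)$.

The space $T=W^\bot\subset V$ has signature $(2,b-d-2)$ and dimension $b-d\geq k-1$. Choose a non-degenerate subspace $B\subset T$ of dimension $k-1$, and let $R$ be its orthogonal complement in $T$. If $F=\Q$, that is, if $k=d$, choose $B$ of signature $(2,k-3)$ for odd $k$ and of signature $(1,k-2)$ for even $k$. The latter choice is possible because then $b-d\geq k$. In both cases $\det B>0$.

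If $b\geq 5$, let $N$ bound $|q|$ on $\MBM$. If $b=4$, then $k=d=2$, $W=\Lambda_\Q$, and $R$ is spanned by a positive vector $h\in H$. In this case let $N$ bound $|q|$ on $\MBM\cap h^\bot$ (Lemma \ref{four}).

Let $g_1$ be given by Theorem \ref{twist}. Let $g_2\in SO(T)$ be given by Lemma \ref{move}, applied to the projection $Y$ of $g_1H$ to $T$; for $b=4$ take $g_2=1$. Put $g=g_2g_1$. Then
\begin{equation}\label{bound}
q(z)\geq -N\quad\text{for all } z\in g(\MBM)\cap\sigma^\bot.
\end{equation}
For $b=4$ this holds because $z\in W$ is orthogonal to $h=gh$.

\step2 Suppose that such a class $z$ is orthogonal to a point of $C$. Write $z=w+y$ with $w\in W$ and $y\in T$. The component $w_{\rm id}\in U$ is orthogonal to a positive vector of $U$. So either $w=0$, or $q(w_{\rm id})<0$ and $\phi(w)$ is totally negative. In both cases $q(w)\leq 0$, and \eqref{bound} gives $q(y)\geq -N$. But $y\in g_2Y\cap\sigma^\bot$, so $y=0$. Thus $z=w$ is a non-zero vector of $gH\cap W=g_1H\cap W$, with $\phi(w)$ totally negative and $q(w)\geq -N$. This contradicts the choice of $g_1$, and settles the case $k\geq 2$.

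\step3 Let $k=1$. Then $b\geq 5$, and $G$ fixes a primitive isotropic vector $v\in\Lambda$. Let $\Gamma$ be the stabilizer of $v$ in $O^+(\Lambda)$, again an arithmetic group, and let $N$ bound $|q|$ on $\MBM$. Choose a non-degenerate plane in $\Lambda_\Q$ containing $v$, and let $T$ be its orthogonal complement in $V$. Apply Lemma \ref{move} to the projection $Y$ of $H$ to $T$, obtaining $g\in SO(T)$.

Let $z\in g(\MBM)\cap\sigma^\bot$. If $q(z,v)=0$, then $z=cv+y$ with $y\in gY\cap\sigma^\bot$ and $-N\leq q(y)<0$, which is impossible. Since $v=gv\in gH$, we get $|q(z,v)|\geq 1$. Suppose that $z$ is orthogonal to some $x\in\Pos(X)$ with $q(x)=1$. The Cauchy--Schwarz inequality for $z$ and $v-q(v,x)x$, in the negative definite space $x^\bot\subset H^{1,1}(X,\R)$, gives
\[ 1\leq q(z,v)^2\leq Nq(v,x)^2. \]
So we may take for $C$ the horoball $\{x\in\Pos(X)\mid q(x)=1,\ Nq(v,x)^2<1\}$. \epf

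\section{Trace forms and existence of automorphisms}

\subsection{Rational embeddings}

To apply Theorem \ref{main} to the orthogonal group of $\phi$, we have to embed the trace form into $V$. We are free to multiply $\phi$ by a scalar. Related embedding problems for transcendental lattices are studied in \cite{BGS}.

Over a finite extension $K$ of $\Q_p$, anisotropic forms have rank at most 4. There is exactly one of rank 4, and it has the shape $\nu_K=\langle 1,-a,-a',aa'\rangle$ (\cite{OM}, \S63). By uniqueness it is invariant under scaling, so $2\nu_K=0$ in the Witt group. Its trace form over $\Q_p$ is not hyperbolic (\cite{Mi}, Theorem 2.3).

\begin{proposition}\label{embed}
Let $\phi$ be an admissible form of rank $k$ over a field $F$ of degree $e$, with $d=ke\leq b-2$. Assume one of the following:
\begin{description}
\item[(a)] $d\leq b-3$;
\item[(b)] $k$ is odd;
\item[(c)] $k=2$, and $V\otimes\Q_p$ has a totally isotropic subspace of dimension $e$ whenever $\phi$ is isotropic at all primes of $F$ above $p$.
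\end{description}
Then there is $c\in F^*$ such that $c\phi$ is admissible and its trace form $W_c$ embeds isometrically into $V$.
\end{proposition}

\pstep By the Hasse--Minkowski theorem it suffices to embed $W_c$ over each completion of $\Q$. Over $\R$ this is possible, since its signature is $(1,d-1)$. Over $\Q_p$ it is possible if and only if the anisotropic part of $V\oplus W_c(-1)$ has rank at most $b-d$. This rank is at most 4 and has the parity of $b-d$, which settles (a). From now on $d=b-2$, and the condition is
\begin{equation}\label{witt}
[V]-[W_c]\neq[\nu_{\Q_p}]\quad\text{in the Witt group of }\Q_p.
\end{equation}

\step2 We show that for each $p$ some $c_p\in(F\otimes\Q_p)^*$ satisfies \eqref{witt}. It is enough to find a completion $K$ of $F$ above $p$ such that the Witt class of $\Tr_{K/\Q_p}(c\phi)$ is not the same for all $c\in K^*$.

In case (b) any $K$ will do. Otherwise the trace form of $\nu_K\otimes\phi=\phi-a\phi-a'\phi+aa'\phi$ would vanish in the Witt group, whereas $\nu_K\otimes\phi=k\nu_K=\nu_K$.

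In case (c), suppose that $\phi$ is anisotropic over some $K$. Then it is a multiple of the norm form of a quadratic extension of $K$. If $c$ is not a norm from this extension, then $\phi-c\phi=\nu_K$, so the two trace forms differ. If $\phi$ is isotropic over every $K$, then $W_c\otimes\Q_p$ is hyperbolic of rank $2e$, and it embeds by assumption.

\step3 Choose a finite set $S$ of primes, containing 2, outside which $F$ is unramified and the coefficients of fixed diagonalizations of $V$ and $\phi$ are units. For any prescribed signs at the real places, there is $c\in F^*$ with these signs such that $c/c_p$ is a square for all $p\in S$, and the part of the ideal $(c)$ prime to $S$ is a single prime of degree one, lying over some $\ell\notin S$. Indeed, weak approximation gives an element with the right signs and square classes. The prime-to-$S$ part of its ideal is equivalent, in the narrow ray class group modulo $\prod_{p\in S}p^3$, to a prime of degree one, and we correct the element accordingly.

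We take $c$ positive under all embeddings other than the identity. In case (b) we also take $c>0$. In case (c) the form $c\phi$ is admissible for either sign of $c$.

Condition \eqref{witt} holds for $p\in S$ by construction. It holds for $p\notin S\cup\{\ell\}$ because both spaces then contain unimodular $\Z_p$-lattices. If it fails at $\ell$, then comparing determinants shows that
\[ -\det V\det W_c=\Nm(c)^k\Delta,\qquad\text{where }\Delta=-\det V\det W_1, \]
is a square in $\Q_\ell$. The number $\Delta$ is negative, and has even valuation outside $S$. In case (b), $\Nm(c)^k\Delta$ has odd valuation at $\ell$, and we are done. In case (c), the product formula for Hilbert symbols gives
\[ (\Delta,\Nm c)_\ell=(\Delta,\Nm c)_\infty\prod_{p\in S}(\Delta,\Nm c_p)_p. \]
The first factor on the right is the sign of $c$. Choose this sign so that the right-hand side is $-1$. Then $\Delta$ is not a square in $\Q_\ell$. \epf

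\subsection{Arithmetic groups and Salem numbers}\label{appl}

\noindent{\bf Proof of Theorem \ref{arith}.} We have $ke\leq b+1-k$, so case (a) or (b) of Proposition \ref{embed} applies. Choose a deformation $X$ with $\Pic X\otimes\Q=W_c$. A finite index subgroup $G$ of $O(\phi,\OO_F)$ lies in $O^+(\Pic X)$. Since it has finite covolume, its limit set consists of all isotropic lines of $(W_c)_{\rm id}$. Thus $k(G)=k$ and $d(G)=ke$, and Theorem \ref{main} applies. \epf

\noindent{\bf Proof of Theorem \ref{salem}.} Put $E=\Q(\lambda)$ and $F=\Q(\lambda+\lambda^{-1})$, and let $a\mapsto\bar a$ be the involution of $E/F$. The binary form $\phi(x)=-x\bar x$ on $E$ is admissible over $F$. It is isotropic at a prime of $F$ exactly when this prime splits in $E$.

Assume (i) and (ii). Proposition \ref{embed}(c) gives a deformation $X$ with $\Pic X\otimes\Q=W_c$. Multiplication by the unit $\lambda$ is an isometry of $W_c$ which preserves $\OO_E$ and the positive cone. So one of its powers lies in $O^+(\Pic X)$. The group generated by this power has $k(G)=2$, and Theorem \ref{main} gives the automorphism.

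Conversely, let $f$ be an automorphism of a projective deformation $X$ with dynamical degree $\mu=\lambda^m$. Then $\Q(\mu)=E$, because $\lambda$ is its only conjugate of modulus greater than 1. Since $f$ acts on $H^{1,1}(X,\R)$ as a hyperbolic isometry, $\mu$ is a simple eigenvalue. On $(\Pic X)^\bot_\R$ all eigenvalues have modulus 1, as $f$ preserves a decomposition into two definite subspaces. Hence the minimal polynomial of $\mu$, evaluated at $f$, has a kernel $W\subset\Pic X\otimes\Q$ of dimension $d$. This proves (i).

The space $W$ is one-dimensional over $E$, and $q(ax,y)=q(x,\bar ay)$. If $p$ is split for $\lambda$, then $E\otimes\Q_p$ contains an idempotent $\varepsilon$ with $\bar\varepsilon=1-\varepsilon$. The subspace $\varepsilon(W\otimes\Q_p)$ is totally isotropic of dimension $d/2$, which proves (ii). \epf

\noindent{\bf Proof of Theorem \ref{hyp}.} If $b=3$, every automorphism fixes the K\"ahler classes. So $\Aut(X)$ acts on the definite lattice $H$ through a finite group, and is finite by Theorem \ref{torelli}(iii).

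Let $d$ be even, $2\leq d\leq b-2$. The set $S$ of primes $p$ such that $V\otimes\Q_p$ has no totally isotropic subspace of dimension $d/2$ is finite. Take a totally real field $F\subset\R$ of degree $d/2$. By weak approximation there is a positive non-square $\theta\in F$ whose other conjugates are negative and which is a non-square at every prime above $S$. The unit rank of $E=F(\sqrt\theta)$ exceeds that of $F$ by one, so $E$ has a unit $\lambda>1$ of relative norm 1. Its images under the embeddings of $E$ are $\lambda$, $\lambda^{-1}$ and numbers of modulus 1. Thus $\lambda$ is a Salem number generating $E$, and no prime of $S$ is split for it. Now apply Theorem \ref{salem}. \epf

\section{Picard rank of manifolds with round K\"ahler cone}\label{roundsec}

\subsection{The general lower bound}

By Theorem \ref{mbm}(i), the K\"ahler cone of $X$ is round if and only if $\Pic X$ contains no MBM classes. Passing to primitive sublattices, we see that all ranks from 1 to $r(M)$ occur.

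\begin{claim}\label{roundclaim}
Let $X$ be projective. Assume that $\Pic X$ has rank at least 3, or has rank 2 and infinitely many isometries. Then the K\"ahler cone is round if and only if the image of $\Aut(X)$ in $O(\Pic X)$ has finite index.
\end{claim}

\pf If the cone is round, apply Theorem \ref{torelli}(ii),(iii), as in \cite{AV2}. Conversely, the limit set of a finite index subgroup consists of all isotropic lines of $\Pic X\otimes\R$. So the closure of the ample cone contains all isotropic rays in the boundary of $\Pos(X)\cap(\Pic X\otimes\R)$, and by convexity the ample cone is this whole set. Every negative class of $\Pic X$ is then orthogonal to a K\"ahler class, and cannot be MBM. \epf

The lower bounds of Theorem \ref{round} now follow. For $b=3$ any projective deformation will do. For $b=4$ use Theorem \ref{hyp}. For $b\geq 5$ use the manifolds constructed in the proof of Theorem \ref{arith}, with $e=1$ and $k=[b/2]$, or $k=(b+1)/2$ if $b\equiv 1\pmod 4$.

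\subsection{Sublattices of large rank and $(-2)$-vectors}

Denote by $\UU$ the even unimodular hyperbolic plane, and by a bar the reduction modulo $p$. We need three standard facts.
\begin{description}
\item[(A)] On an $i$-dimensional subspace of a non-degenerate $j$-dimensional space, the bilinear form has rank at least $2i-j$.
\item[(B)] An even $\Z_p$-lattice whose bilinear form has rank at least 2 modulo $p$ represents $-2$. Indeed, $q/2$ takes the value $-1$ on any non-degenerate plane over ${\mathbb F}_p$, and Hensel's lemma applies.
\item[(C)] If a non-degenerate indefinite lattice of rank at least 4 represents a non-zero integer over every $\Z_p$, it represents it over $\Z$. The solution can be chosen to approximate given local solutions at finitely many primes (\cite{Ca}, Chapter 9, Theorem 1.5).
\end{description}

\begin{lemma}\label{local}
Let $L=\UU^m\otimes\Z_p$ with $m\geq 1$, and let $q(\delta)=-2s^2$ for a non-zero integer $s$. Let $\Lambda$ be a primitive sublattice of rank $m+1$ in the orthogonal sum $L\oplus\Z_p\delta$. If $\Lambda$ does not represent $-2$, then $p\mid 2s$, and $\Lambda$ contains a vector $z\equiv\delta\pmod p$ with $q(z)=-2s^2$. In particular, for $s=1$ the lattice $\Lambda$ always represents $-2$.
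\end{lemma}

\pf By (B), the bilinear form on $\bar\Lambda$ has rank at most 1. Suppose that $p\nmid 2s$. Then this rank is 1 by (A), and $\bar\Lambda^\bot\subset\bar\Lambda$ is totally isotropic of dimension $m$. Witt cancellation gives $\bar\Lambda/\bar\Lambda^\bot\cong\langle -2s^2\rangle$. So $\Lambda$ represents $-2$ by Hensel's lemma, a contradiction.

Thus $p\mid 2s$, and $\bar\delta$ spans the radical of the ambient bilinear form. By (A), applied in the quotient by the radical, $\bar\delta\in\bar\Lambda$. Therefore $\Lambda=K\oplus\Z_p(\delta+py)$ as a module, where $y\in L$ and $K=\Lambda\cap L$ is primitive of rank $m$.

There is a hyperplane $\bar K_0\subset\bar K$, orthogonal to $\bar K$, on which $q/2$ vanishes. For odd $p$, take a hyperplane of $\bar K$ contained in its radical. For $p=2$, the bilinear form on $\bar K$ is alternating, hence zero, so $q/2$ is linear on $\bar K$. By Witt's theorem and Hensel's lemma, $L$ has a hyperbolic basis $e_1,f_1,\dots,e_m,f_m$ with $\bar K_0=\langle\bar e_1,\dots,\bar e_{m-1}\rangle$. Then $\bar K\subset\bar K_0\oplus\langle\bar e_m,\bar f_m\rangle$. Exchanging $e_m$ and $f_m$ if necessary, we have $\bar f_m\notin\bar K$.

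The totally isotropic sublattice $I=\langle f_1,\dots,f_m\rangle$ is now a complement to $K$ in $L$. So we may take $y\in I$, and $z=\delta+py$ is as required. \epf

\subsection{The known deformation classes}

Put $L_{\rm K3}=\UU^3\oplus E_8(-1)^2$. Over every $\Z_p$ it is isomorphic to $\UU^{11}$. For the types $\mathrm{K3}^{[n]}$, $\mathrm{Kum}_n$, OG6 and OG10, the lattice $H$ is, respectively,
\[ L_{\rm K3}\oplus\langle 2-2n\rangle,\quad \UU^3\oplus\langle -2-2n\rangle,\quad \UU^3\oplus\langle -2\rangle^2,\quad L_{\rm K3}\oplus A_2(-1). \]
For K3, OG6 and OG10, all $(-2)$-vectors are MBM (\cite{MR}, \cite{MO}).

For $\mathrm{K3}^{[n]}$ and $\mathrm{Kum}_n$, let $\delta$ generate the last summand. Then $H=v^\bot$ in the even unimodular Mukai lattice $\tilde H$, where $q(v)=-q(\delta)$ and $v-\delta\in q(v)\tilde H$. A primitive negative class is MBM if and only if it is proportional to the projection to $V$ of a non-zero $a\in\tilde H$ satisfying
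\begin{equation}\label{walls}
\begin{array}{lll}
q(a)\geq -2, & |q(a,v)|\leq q(v)/2 & \text{for } \mathrm{K3}^{[n]},\\
q(a)\geq 0, & 0<|q(a,v)|\leq q(v)/2 & \text{for } \mathrm{Kum}_n
\end{array}
\end{equation}
(\cite{BM}, \cite{BHT}, \cite{Mo}, \cite{Yo}; see \cite{So}, Section 4, for this formulation). In particular, $(-2)$-vectors are MBM for $\mathrm{K3}^{[n]}$ too.

\medskip

\noindent{\bf End of the proof of Theorem \ref{round}. Step 1:} We begin with the upper bounds. Let $\Lambda$ be the Picard lattice of a projective deformation. Suppose that its rank is at least 12 for K3, or at least 13 for $\mathrm{K3}^{[n]}$. By (A), applied in the quotient of $H/pH$ by its radical, the form on $\Lambda$ has rank at least 2 modulo every $p$. By (B) and (C), $\Lambda$ contains a $(-2)$-vector.

For OG6 and OG10, put $m=b/2-1$. Then $H_p$ contains $(\UU^m\oplus\langle -2\rangle)\otimes\Z_p$ as a primitive sublattice of corank 1. If $\Lambda$ has rank greater than $b/2$, then $\Lambda_p$ meets this sublattice in rank at least $m+1$. By Lemma \ref{local} and (C), $\Lambda$ again contains a $(-2)$-vector.

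\step2 Consider $\mathrm{K3}^{[n]}$ with $n-1=s^2$, and let $\Lambda$ have rank 12 and no $(-2)$-vectors. By (C), there is a prime $p$ such that $\Lambda_p$ does not represent $-2$. By Lemma \ref{local}, every $\Lambda_\ell$ represents $-2s^2$. Moreover, $p$ divides $q(v)=2s^2$, and at $p$ there is a solution congruent to $\delta$. So (C) gives $z\in\Lambda$ with $q(z)=-q(v)$ and $z-\delta\in pH$. The vector $a=(v-z)/p$ lies in $\tilde H$, and satisfies $q(a)=0$ and $q(a,v)=q(v)/p$. By \eqref{walls}, $z$ is a multiple of an MBM class. Hence $r(M)\leq 11$.

\step3 It remains to reach rank $5=b-2$ for $\mathrm{Kum}_n$, and rank 12 for $\mathrm{K3}^{[n]}$ when $n-1$ is not a square.

Let $z$ be an MBM class with $q(z,H)=\Z$, and write the corresponding vector as $a=xv+yz$. Pairing with $H$ shows that $y\in\Z$, and then $x\in\Z$ since $v$ is primitive. Now \eqref{walls} forces $x=0$. So there is no such class for $\mathrm{Kum}_n$, and $q(z)=-2$ for $\mathrm{K3}^{[n]}$.

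By weak approximation on the Grassmannian of $V$, there is a primitive sublattice $\Lambda\subset H$ of signature $(1,4)$, respectively $(1,11)$, with arbitrarily prescribed reductions at finitely many primes. At each $p\mid q(\delta)$, prescribe a subspace not containing $\bar\delta$. Since $\bar\delta$ spans the radical of $H/pH$, every primitive $z\in\Lambda$ then satisfies $q(z,H)=\Z$. This settles $\mathrm{Kum}_n$.

For $\mathrm{K3}^{[n]}$, choose in addition a prime $\ell\nmid 2n-2$ modulo which $n-1$ is not a square. At $\ell$, prescribe the span of $\bar\delta$ and an 11-dimensional totally isotropic subspace of $L_{\rm K3}/\ell L_{\rm K3}$. Modulo $\ell$, all values of $q$ on $\Lambda$ have the form $-2(n-1)x^2$. So $\Lambda$ contains no $(-2)$-vectors, and hence no MBM classes. \epf

\begin{remark}\label{sharp}
Take $G=O^+(\Pic X)$, so that $k=d$ is the Picard rank. By Claim \ref{roundclaim} and Theorem \ref{round}, the conclusion of Theorem \ref{main} fails for every projective $X$ of type OG6 and Picard rank 5, where $k$ is odd and $k+d=b_2+2$. It also fails for every projective $X$ of type $\mathrm{K3}^{[2]}$ and Picard rank 12, where $k$ is even and $k+d=b_2+1$.
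\end{remark}

\end{document}
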